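\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathbf V}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfz}{\mathfrak z}
\newcommand{\mft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}{\mathbin{\scriptstyle\bullet}}
\newcommand{\mrd}{\mathrm d}
\newcommand{\cD}{\mathscr D}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
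\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}
\newcommand{\CW}{\mathcal W}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bTheta}{\boldsymbol\Theta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ad}{ad}

\title[Gauge covariant perturbations of stochastic 3D YMH]{Gauge covariant masses and lower order perturbations of stochastic 3D Yang--Mills--Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chevyrev and Shen showed that an equivariant shift of the Yang--Mills mass destroys gauge covariance of the 3D stochastic Yang--Mills--Higgs equation. Their lower bound on the defect at time $t$ is $t^{1+r}$, $r>0$, with initial data and observables that depend on $t$. We compute the leading term of the defect, which has order exactly $t$ for fixed data and a fixed regularised Wilson loop. We then determine all gauge covariant mass operators, equivariant or not, and prove that the process on gauge orbits determines the Higgs mass. We also prove that the Chern--Simons perturbation is gauge covariant, and classify the gauge covariant lower order perturbations under a symmetry assumption on their leading part. The proofs combine short-time expansions with a Girsanov argument for a Pauli--Villars regularisation of the perturbation.
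\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks which modifications of the Langevin dynamic of the 3D Yang--Mills--Higgs (YMH) model respect gauge symmetry. When the Higgs field is absent, the basic example is
\[
\partial_tA_i=\Delta A_i+[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]]+(C^\eps A)_i+Q(A)_i+\xi^\eps_i
\]
on the torus $\T^3$. The field $A$ is a one-form with values in the Lie algebra $\mfg$ of a compact group $G$, the forcing $\xi^\eps$ is a mollified white noise, and $Q$ is a perturbation. The operator $C^\eps$ is the renormalisation of Chandra, Chevyrev, Hairer and Shen \cite{CCHS}, for which the limit $\eps\downarrow0$ with $Q=0$ is gauge covariant.

Chevyrev and Shen \cite{CS} proved that covariance is lost if $Q(A)=cA$, where $c\neq0$ commutes with $G$. For $r>0$ and small $t$ they found two gauge equivalent initial conditions for which the expected Wilson loops at time $t$ differ by at least a multiple of $t^{1+r}$. Both the initial conditions and the regularisation of the loop depend on $t$. In \cite[Sec.~1.2]{CS} they asked whether distinct Higgs masses give distinct processes on gauge orbits. They also asked which finite perturbations are gauge covariant, and proposed the gradient of the Chern--Simons functional as a candidate.

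We obtain the sharp form of their theorem, answer the first question, and answer the second for a natural class of perturbations.
\begin{itemize}
\item For fixed data and a fixed observable, the difference is $\sigma t+O(t^{1.01})$ with an explicit $\sigma\ne0$.
\item Among all $c\in L(\mfg^3)$, the gauge covariant masses are exactly the operators $\ad_v$, $v\in\mfg$. There is a corresponding classification with a Higgs field, and distinct symmetric Higgs masses are separated at order $t$.
\item The Chern--Simons perturbation $Q(A)=k\,{*F_A}$ is gauge covariant for every $k\in\R$, with no new counterterm. For simple $\mfg$, these are the only gauge covariant lower order perturbations that commute with $G$ and with the rotations of the cube.
\end{itemize}

\medskip\noindent\textbf{Motivation and related results.}
Uniqueness statements of this kind serve to identify scaling limits. In 2D this was done in \cite{CS2D}, where the lower bound is of order $t^2$. In 3D the scaling limit of the lattice dynamic is known in the abelian case \cite{CQS}. Our results show what gauge covariance can identify in the non-abelian case: it fixes the Yang--Mills mass up to a trivial rotation, but it does not exclude a Chern--Simons term.

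We use the fixed point formulation of \cite[Sec.~5]{CCHS} and \cite[Sec.~2]{CS}, and the idea of detecting a mass through a short-time expansion comes from \cite{CS2D,CS}. Controlling the heat flow of a rough field through its quadratic Picard iterate is due to \cite{CC,CCHS}. Our regularisation of the drift is of Pauli--Villars type \cite{PV}. A different, exactly covariant regularisation is used in the recent construction of the 2D YMH measure \cite{BCHZ}. As in \cite{BGHZ,CCHS}, we bound certain renormalisation constants indirectly, from the convergence of solutions.

\subsection{Background and setup}

Let $G$ be a connected compact group of unitary matrices. Its Lie algebra $\mfg$ carries an invariant inner product and has centre $\mfz$. Let $\V$ be a finite-dimensional orthogonal representation of $G$, possibly zero, and set $E=\mfg^3\oplus\V$. We write $gX$ and $vX$ for the linear actions of $g\in G$ and $v\in\mfg$ on $E$, and $L_G$ for spaces of equivariant linear maps. One-forms are regarded as $E$-valued fields with no Higgs part. Gauge transformations act on $X=(A,\Phi)$ by $g\act X=gX-(\mrd g)g^{-1}$.

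Set $L=\partial_t-\Delta$. The YMH nonlinearity with DeTurck term is
\begin{align*}
N(X)_i&=[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]]-\mathbf B((\partial_i\Phi+A_i\Phi)\otimes\Phi)\;,\\
N(X)_\V&=2A_j\partial_j\Phi+A_j^2\Phi-|\Phi|^2\Phi\;,
\end{align*}
where $\langle\mathbf B(\phi\otimes\phi'),v\rangle=\langle\phi,v\phi'\rangle$. Give fields and spatial derivatives \emph{weight} one, so that $N$ has weight three. A \emph{lower order perturbation} is an element of the space $\CQ$ of $E$-valued polynomials of weight at most two,
\[
Q(X)=q+cX+Q_2(X)\;,\qquad Q_2(X)=J^j\partial_jX+B(X,X)\;.
\]
Here $q\in E$, $c,J^j\in L(E)$, and $B$ is symmetric and bilinear.

Fix a non-anticipative mollifier $\chi$ which is invariant under signed permutations of the spatial coordinates. Let $\xi$ be an $E$-valued white noise and $\xi^\eps=\chi^\eps*\xi$. In the notation of \cite{CS}, let $C^\eps=(C^\eps_{\rm YM}+\check C)\oplus C^\eps_{\rm Higgs}\in L_G(E)$. This is the sum of the BPHZ constant and the finite operator $\check C$ of \cite{CCHS}. We consider
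\begin{equation}\label{eq:SPDE}
LX=N(X)+C^\eps X+Q(X)+\nu^\eps+\xi^\eps\;,\qquad X(0)=x\in\CC^\infty(\T^3,E)\;,
\end{equation}
where $\nu^\eps\in E$ is the constant BPHZ counterterm of Lemma~\ref{lem:counter}. It vanishes when $Q_2=0$ and when $Q_2=k\,{*F_A}$. The solution converges, up to a possible blow-up, to a process $X^{Q,x}$ in the state space $\CS$ of \cite{CCHS}; see Section~\ref{sec:lift}. For $Q=c_{\mathsf A}\oplus c_\Phi$ this is the process studied in \cite{CS}, with bare masses $\check C+c_{\mathsf A}$ and $c_\Phi$.

We couple \eqref{eq:SPDE} to the equation
\begin{equation}\label{eq:g}
g^{-1}\partial_tg=\partial_j(g^{-1}\partial_jg)+[A_j,g^{-1}\partial_jg]\;,\qquad g(0)=g_0\in\CC^\infty(\T^3,G)\;,
\end{equation}
and set $\iota(X,g)=(g\act X,g^{-1})$. For an adapted $G$-valued process $g$, extended by $1$ outside its lifetime, the It\^o product $g\xi$ is again a white noise. We use the covariance theorem of \cite{CCHS} in the following form, which is also recalled in \cite[Sec.~1.2]{CS}. Our $\bar g^\eps$ is the inverse of the one there.

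\begin{theorem}[{\cite[Thm.~6.1]{CCHS}}]\label{thm:CCHS}
Let $Q=0$ and let $(X^\eps,g^\eps)$ solve \eqref{eq:SPDE}--\eqref{eq:g}. Let $(\bar X^\eps,\bar g^\eps)$ solve the same system from $\iota(x,g_0)$, with $\xi^\eps$ replaced by $\chi^\eps*((\bar g^\eps)^{-1}\xi)$. Then $\iota(X^\eps,g^\eps)$ and $(\bar X^\eps,\bar g^\eps)$ converge in probability to the same limit, up to its blow-up time.
\end{theorem}

Let $\CF_s$ be the flow of $LX=N(X)$ and let $\CF^{\rm YM}_s$ be the pure Yang--Mills flow of the component $A$. Both extend to $\CS$. If two elements of $\CS$ are gauge equivalent, then so are their flows for as long as both exist \cite[Sec.~2]{CCHS}.

\begin{definition}
An \emph{observable} is a function $\CO=f\circ\CF_s$ or $\CO=f\circ\CF^{\rm YM}_s$, where $s>0$ and $f$ is a bounded, smooth, gauge invariant function of a $\CC^1$ field. We set $\CO=0$ in case of blow-up. We call $\CO$ \emph{regular at $x$} if the flow from $x$ exists on $[0,s]$.
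\end{definition}

The main example is the regularised Wilson loop $W_\ell\circ\CF_s^{\rm YM}$, where $W_\ell(A)=\Tr\hol(A,\ell)$. We write $\ell_1,\ell_2,\ell_3$ for the coordinate loops through the origin.

\begin{definition}\label{def:cov}
A perturbation $Q$ is \emph{classically covariant} if $Q(g\act X)=gQ(X)$ for all smooth $g$ and $X$. The dynamic $X^Q$ is \emph{gauge covariant} if $X^{Q,x}_t$ and $X^{Q,g\act x}_t$ can be coupled so as to be gauge equivalent outside an event of probability $o(t)$ as $t\downarrow0$, uniformly over smooth $x,g$ with $|x|_\infty+|\mrd g|_\infty\le t^{-2/5}$.
\end{definition}

For data in this range, blow-up before time $t$ has probability $O(t^p)$ for every $p$ (Lemma~\ref{lem:exist}). The definition is thus a weak form of covariance in law modulo blow-up. Whenever we assert covariance, we prove a much stronger pathwise identity.

\subsection{Main results}

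We begin with the sharp form of the main theorem of \cite{CS}.

\begin{theorem}\label{thm:sharp}
Let $Q=c_{\mathsf A}\oplus c_\Phi$ with $0\ne c_{\mathsf A}\in L_G(\mfg^3)$ and $c_\Phi\in L(\V)$. There exist a constant field $x$, a smooth gauge transformation $g$, a coordinate loop $\ell$ and $\sigma\neq0$ such that
\[
\E W_\ell[\CF^{\rm YM}_s(X_t^{Q,g\act x})]-\E W_\ell[\CF^{\rm YM}_s(X_t^{Q,x})]=\sigma t+O(t^{1.01})
\]
for every $s>0$. The error is uniform over $t^{1/30}\le s\le1$.
\end{theorem}

The uniformity covers the regime of \cite{CS}, where $s$ is a small power of $t$. By Proposition~\ref{prop:first} below, the difference is $O(t)$ for all fixed smooth data and regular observables, so the rate is optimal.

The next theorem produces new gauge covariant dynamics.

\begin{theorem}\label{thm:exist}
Let $Q\in\CQ$ be classically covariant, for instance $Q=k\,{*F_A}$. The solution of \eqref{eq:SPDE}--\eqref{eq:g} from $z=(x,g_0)$ converges to a limit $(X,g)=\Sigma^Q(z;\xi)$. Almost surely, until one of the two sides blows up,
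\begin{equation}\label{eq:pathwise}
\iota\,\Sigma^Q(z;\xi)=\Sigma^Q(\iota z;g\xi)\;.
\end{equation}
Moreover, $X^Q$ is gauge covariant, and the exceptional probability in Definition~\ref{def:cov} is $O(t^p)$ for every $p$.
\end{theorem}

Call $Q_2$ \emph{symmetric} if it commutes with constant gauge transformations and with the rotations by $\pi$ about the three coordinate axes. In the following classification nothing is assumed about $q$ and $c$.

\begin{theorem}\label{thm:class}
Let $Q\in\CQ$.
\begin{enumerate}
\item[(i)] Suppose that $Q_2$ is symmetric or classically covariant, for instance $Q_2=0$. Then $X^Q$ is gauge covariant if and only if $Q(X)=Q^\circ(X)+vX$ with $Q^\circ$ classically covariant and $v\in\mfg$.
\item[(ii)] Suppose that $Q_2$ is classically covariant but $Q$ is not of this form. Then there are a constant field $x$, a smooth $g$, an observable $\CO$ and $\sigma\ne0$ such that
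\[
\E\CO(X_t^{Q,g\act x})-\E\CO(X_t^{Q,x})=\sigma t+O(t^{1.01})\;.
\]
\item[(iii)] Let $Q,Q'$ be classically covariant with $Q_2=Q'_2$. If $Q'(X)=Q(X)+vX$ for some $v\in\mfz$, then $X^{Q',x}$ has the law of $(e^{tv}X^{Q,x}_t)_{t\ge0}$. Otherwise there are a constant field $x$, an observable $\CO$ and $\sigma\ne0$ such that
\[
\E\CO(X_t^{Q',x})-\E\CO(X_t^{Q,x})=\sigma t+O(t^{1.01})\;.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
At a given point one can choose a gauge in which $A$ and $\partial_iA_j+\partial_jA_i$ vanish. The classically covariant perturbations are therefore the equivariant polynomials in $\Phi$, $F_A$ and $\mrd_A\Phi$ of weight at most two. This has three consequences.

First, a mass $c\in L(E)$ is gauge covariant exactly when $cX=vX+m\Phi$ with $v\in\mfg$ and $m\in L_G(\V,E)$. In particular, the equivariance assumption in the main theorem of \cite{CS} cannot simply be dropped.

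Second, $\mfz$ acts by antisymmetric operators. Part (iii) therefore separates any two distinct symmetric Higgs masses in $L_G(\V)$.

Third, let $\V=0$ and let $\mfg$ be simple. By Schur's lemma, the gauge covariant perturbations that commute with $G$ and with all rotations of the cube are the multiples of $*F_A$. Distinct multiples give distinct processes on orbits; see Remark~\ref{rem:CS}.
\end{remark}

All the statements at order $t$ come from one formula.

\begin{proposition}\label{prop:first}
Let $Q\in\CQ$, let $R\colon E\to E$ be affine, and let $\CO$ be regular at a smooth field $x$. Then
\begin{equation}\label{eq:first}
\E\CO(X^{Q+R,x}_t)-\E\CO(X^{Q,x}_t)=t\,D\CO(x)[R(x)]+O(t^{1.01})\;.
\end{equation}
If $Q$ is classically covariant, $g$ is smooth and $\CO$ is also regular at $g\act x$, then
\begin{equation}\label{eq:defect}
\E\CO(X^{Q+R,g\act x}_t)-\E\CO(X^{Q+R,x}_t)=t\,D\CO(x)[g^{-1}R(g\act x)-R(x)]+O(t^{1.01})\;.
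\end{equation}
For regularised Wilson loops, the errors are uniform over $t^{1/30}\le s\le1$ if the flows exist on $[0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $c_{\mathsf A}=(c_{ij})$ with $c_{ij}\in L_G(\mfg)$, and let $\mft$ be the Lie algebra of a maximal torus. Each $c_{ij}$ commutes with $\ad\mft$ and so preserves $\mft$. Every element of $\mfg$ is conjugate to one of $\mft$, and $\{\zeta\in\mft:e^\zeta=1\}$ spans $\mft$. We can therefore find $i,j$ and such a $\zeta$ with $u:=c_{ij}\zeta\ne0$.

Take $x=\tau u\,\mrd y_i$ with $\tau\in\R$, together with $g(y)=e^{-y_j\zeta}$ and $\ell=\ell_i$. Then $g\act x=x+\zeta\,\mrd y_j$. We apply \eqref{eq:defect} with base perturbation $0$ and $R=c_{\mathsf A}\oplus c_\Phi$. The direction $g^{-1}R(g\act x)-R(x)=c_{\mathsf A}(\zeta\,\mrd y_j)$ is a constant $\mft$-valued form with $i$-th component $u$. Constant $\mft$-valued forms $a$ are stationary for the flow and satisfy $W_\ell(a)=\Tr e^{a_i}$. Hence the coefficient of $t$ is
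\[
\sigma=\Tr(ue^{\tau u})\;.
\]
Its derivative at $\tau=0$ is $\Tr u^2<0$, so $\sigma\ne0$ for a suitable $\tau$.
\end{proof}

We do not treat perturbations of weight three, and part (i) of Theorem~\ref{thm:class} does not cover every $Q_2$. The terms $\omega(X)X-\mrd\omega(X)$, with $\omega\in L(E,\mfg)$, formally only change the DeTurck gauge. We expect them to enter the classification for general $Q_2$, but we have not proved that they preserve covariance.

\subsection{Idea of proof}

\begin{enumerate}
\item In Section~\ref{sec:SPDE} we expand the difference of two solutions driven by the same noise. Besides $tR(x)$, it contains terms in the first and second Wiener chaos which are not $o(t)$ in $L^\infty$.
\item In Section~\ref{sec:flow} we show that the heat flow at a fixed time is a smooth function of the field and its quadratic iterate. This allows us to linearise around $x$, whereas \cite{CS} expands around $0$ and needs small data.
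\item In Section~\ref{sec:quad} we show that the chaos terms are $o(t)$ in the norms of the previous step.
\item In Section~\ref{sec:cov} we prove Theorem~\ref{thm:exist}. Girsanov's theorem extends Theorem~\ref{thm:CCHS} to smoothed drifts. The smoothing is not covariant, but we show that the limit as it is removed does not depend on the gauge in which it is performed.
\item In Section~\ref{sec:exp} we prove Proposition~\ref{prop:first}, and a variant for concentrated data which detects $Q_2$. Section~\ref{sec:finish} solves the resulting algebraic problems.
\end{enumerate}

\subsection{Notation}

Points of $\T^3=\R^3/\mathbf Z^3$ are denoted by $y$. We write $P_t=e^{t\Delta}$ and $(\CP\star f)_t=\int_0^tP_{t-u}f_u\,\mrd u$. The corresponding operator on modelled distributions is $\CP$, and it includes the restriction to positive times. Reconstruction is $\CR$, and $\CC^\eta_{\mathfrak s}$ denotes a parabolic H\"older space. Convergence of solutions means convergence in probability, uniformly on compact subintervals of the lifetime of the limit.

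Throughout, $\kappa>0$ is small. For quantities depending on $t$, we write $U\preceq V$ if, for an absolute constant $K$,
\[
\mathbf P[U>t^{-K\kappa}V]=O(t^p)\quad\text{for every }p\;.
\]
This relation is used finitely many times, and we take $\kappa$ so small that all the losses $K\kappa$ are below $1/1000$.

\section{Short-time expansion of the SPDE}\label{sec:SPDE}

\subsection{Counterterms and the fixed point problem}\label{sec:lift}

All systems in this paper have the form
\begin{equation}\label{eq:system}
(L+M\Pi)u=F(u)+\varsigma\xi\;.
\end{equation}
Here $u$ has finitely many components, $\varsigma$ is a constant matrix, and $F$ is a polynomial in $u,\partial u$ of weight at most three. The projection $\Pi$ selects some of the components and is zero except in Section~\ref{sec:cov}.

We give the noise symbol $\Xi$ degree $-\frac52-\kappa$, the heat kernel degree $2$, and the kernel of $L+M$ degree $2-\kappa$. The kernels are truncated so as to have the symmetries of $\chi$. The rule is subcritical, each kernel edge carries at most one derivative, and every tree with a kernel edge has degree at least $-2-O(\kappa)$. The general theory \cite{Hai,BHZ} then provides the following two results.

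\begin{enumerate}
\item[(R1)] The BPHZ models converge in every $L^p$ as $\eps\downarrow0$. They depend continuously on the Gaussian noise, and the moments of their norms are bounded in terms of the norms of the kernels \cite{CH}; see also \cite{HS,BSS}.
\item[(R2)] Let $\eps>0$, let $\CU$ solve the lift of \eqref{eq:system} up to a term with values in the Taylor polynomials, and set $u=\CR\CU$. If $F'$ is a polynomial in $u,\partial u$ of weight at most three, then for $t>0$
\[
\CR F'(\CU)=F'(u)+\sum_{\deg\tau<0}\frac{l^\eps(\tau)}{S(\tau)}\Upsilon_{F'}[\tau](u)
\]
by \cite{BCCH}. Here $l^\eps$ is the BPHZ character, $S(\tau)$ is a symmetry factor, $\Upsilon_{F_a}[\Xi]=\varsigma_a$, and
\[
\Upsilon_{F'}\Big[\mathbf X^m\prod_i\partial^{k_i}\CI_{a_i}(\tau_i)\Big]=\Big(\partial^m\prod_iD_{\partial^{k_i}u_{a_i}}F'\Big)\prod_i\Upsilon_{F_{a_i}}[\tau_i]\;.
\]
\end{enumerate}
We call the sum in (R2) the \emph{counterterm} of $F'$.

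\begin{lemma}\label{lem:counter}
Let $F'$ be homogeneous of weight $k\le3$.
\begin{enumerate}
\item[(i)] Its counterterm is zero if $k\le1$, constant if $k=2$, and of the form $Cu+\nu$ if $k=3$. The vector $\nu$ is linear in the weight two part of $F$. Apart from this, the counterterms depend on $F$ only through its weight three part.
\item[(ii)] Let $h$ be a group of components which carry no noise and whose right-hand sides vanish when $h\equiv0$. If $F'$ vanishes when $h\equiv0$, then its counterterm is $Ch$, with $C=0$ if $k\le2$. The matrix $C$ is unchanged if we drop from $F'$ the terms of degree at least two in $h$, and drop all terms containing $h$ from the equations of the other components.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply the part of $F$ of weight $3-d$ by $\varkappa^d$, where $\varkappa$ is a formal parameter of weight one. Let $\tau$ have $n$ noises and $e$ kernel edges. Let $j$ be the parabolic degree of its polynomial decorations minus the number of its derivatives. At $\kappa=0$ its degree is $|\tau|=-\frac52n+2e+j$. By induction on $\tau$, the polynomial $\Upsilon_{F'}[\tau]$ is homogeneous of weight
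\[
k+|\tau|-\tfrac n2=k-3n+2e+j\;.
\]
Suppose $l^\eps(\tau)\ne0$. Then $n\ge2$ is even, because the noise is centred Gaussian. Also $j$ is even by the symmetry $y\mapsto-y$, and $|\tau|\le0$ for small $\kappa$. The weight is therefore at most $k-1$ and has the parity of $k$. Since it is non-negative and $k\le3$, it equals $k-2$. This gives (i).

For (ii), let $I$ be the ideal generated by $h$ and its derivatives. In the recursion, each derivative with respect to an $h$-variable is accompanied by a factor $\Upsilon_{F_h}[\tau_i]$, which lies in $I$ by induction. Hence $F'\in I^r$ implies $\Upsilon_{F'}[\tau]\in I^r$. The same induction shows that, for $F'\in I$, the class of $\Upsilon_{F'}[\tau]$ modulo $I^2$ depends on the other equations only modulo $I$. Now use (i).
\end{proof}

With $F=N+\check C+Q$, the renormalised equation is thus \eqref{eq:SPDE}, and $\nu^\eps$ is linear in $Q_2$. It inherits the symmetries of the equation. For $Q_2=k\,{*F_A}$, the rotations by $\pi$ and the map $\Phi\mapsto-\Phi$ force $\nu^\eps=0$.

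Now let $\Pi=0$ and call the unknown $X$. Write $X\partial X$ for the part of $F$ that is bilinear in $(X,\partial X)$. We recall the treatment of $t=0$ from \cite[Sec.~5.2, App.~A]{CCHS} and \cite[Sec.~2.1]{CS}, which builds on \cite{GH}. Let $\Psi=\CP\star\varsigma\xi$ and $\Psi^{(2)}=\CP\star(\Psi\partial\Psi)$. These are the limits of their mollified versions in $\CC([0,1],\CC^{-1/2-\kappa})$ and $\CC([0,1],\CC^{-2\kappa})$, and their norms have all moments \cite[Lem.~5.18]{CCHS}. Prescribing the reconstructions $\mathbf 1_{t>0}\xi$ and $\Psi\partial\Psi$ across $t=0$ gives lifts
\[
\bPsi\in\cD^{\gamma,-1/2-\kappa}\;,\qquad\bPsi^{(2)}\in\cD^{\gamma,-3\kappa}\;,\qquad\gamma=\tfrac74\;.
\]
The solution is $\CX=\bPsi+\CY$, where $\CY\in\cD^{\gamma,-3\kappa}$ solves
\begin{equation}\label{eq:fix}
\CY=Px+\bPsi^{(2)}+\CP\big(F(\bPsi+\CY)-\bPsi\partial\bPsi\big)\;.
\end{equation}
The argument of $\CP$ lies in $\cD^{1/5,-3/2-O(\kappa)}$, so \cite[Sec.~7]{Hai} applies. On compact subintervals of its lifetime, the solution is a locally Lipschitz function of the model, of the prescribed reconstructions, and of any additional forcing in $\cD^{\gamma',-3/2-O(\kappa)}$ with $\gamma'>0$. We may also add a bounded forcing $b$, through the Taylor lift of $\CP\star b\in\CC^\gamma_{\mathfrak s}$.

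For \eqref{eq:SPDE} this defines $X^{Q,x}$. It takes values in $\CS$, because $\Psi$ does and $\CS$ is stable under addition of $\CC^{-3\kappa}$; see \cite[Secs.~2--3]{CCHS} and \cite[Lem.~5.1]{CS}.

\subsection{Comparison of two solutions}

For $f\in\cD^{\gamma',\eta}$ with $\eta\le0$ and values in a sector of regularity at least $\eta$, define its \emph{size} by
\[
\|f\|=t^{\eta/2}|f|_{\cD^{\gamma',\eta};(0,t]\times\T^3}\;.
\]
Lowering $\eta$ does not increase the size. If $f$ is function-like, then $|\CR f(t)|_\infty\le\|f\|$. The multiplication, differentiation and short-time Schauder bounds \cite[Props.~6.12, 6.15, Thm.~7.1]{Hai} have constants that are polynomial in the norm of the model. By (R1) and Markov's inequality, they give
\begin{equation}\label{eq:rules}
\|ff'\|\preceq\|f\|\|f'\|\;,\quad\|\partial f\|\preceq t^{-1/2}\|f\|\;,\quad\|\CP f\|\preceq t\|f\|\;,\quad\|\bPsi\|\preceq t^{-1/4}\;,\quad\|\bPsi^{(2)}\|\preceq1\;.
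\end{equation}
The third bound requires $\gamma'>0$ and $\eta>-2$, which will always hold. Heat kernel bounds also give $\|Px\|\lesssim|x|_\infty$.

\begin{lemma}\label{lem:exist}
Let $1\le\lambda\lesssim t^{-2/5}$ and $|x|_\infty\lesssim\lambda$. Outside an event of probability $O(t^p)$, uniformly in $x$, equation \eqref{eq:fix} has a solution on $(0,t]$, and $\|\CY\|\preceq\lambda$. If $\lambda=1$ or $|\partial x|_\infty\lesssim\lambda^2$, then
\begin{equation}\label{eq:Yexp}
\|\CY-Px-\bPsi^{(2)}\|\preceq t^{1/4}\lambda+t\lambda^3\;.
\end{equation}
If $F$ is replaced by $F+Q'$, where $Q'$ has weight at most two, then the change $\CZ$ of the solution satisfies
\begin{equation}\label{eq:Z}
\|\CZ-\CP Q'(\CX)\|\preceq(t^{1/4}+t^{1/2}\lambda)\,\|\CP Q'(\CX)\|\;.
\end{equation}
The same bounds hold uniformly in $\eps$ for the mollified models.
\end{lemma}

\begin{proof}
Set $m=\lambda+t^{-1/4}$. On the ball $\|\CY\|\le t^{-K\kappa}\lambda$ we have $\|\CX\|\preceq m$. By \eqref{eq:rules}, the right-hand side of \eqref{eq:fix} has Lipschitz constant
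\[
\preceq t(t^{-1/2}m+m^2)\lesssim t^{1/2}m\lesssim t^{1/10}
\]
there. At $\CY=Px+\bPsi^{(2)}$, the last term of \eqref{eq:fix} has size $\preceq t^{1/2}m\lambda+tm^3\lesssim t^{1/10}\lambda$. The map is therefore a contraction of the ball, and \eqref{eq:Yexp} follows for $\lambda=1$.

If $|\partial x|_\infty\lesssim\lambda^2$, then $\|\CP(Px\,\partial Px)\|\preceq t\lambda^3$. The remaining terms of type $X\partial X$ contribute $t^{1/4}\lambda$. All other terms contribute at most $tm^3+t^{1/2}m\lesssim t\lambda^3+t^{1/4}\lambda$. This proves \eqref{eq:Yexp}.

Finally, $\CY$ solves the equation for $F+Q'$ up to the error $\CP Q'(\CX)$. The Lipschitz bound then gives \eqref{eq:Z}.
\end{proof}

For $\lambda\in\mathbf N$ write $x_\lambda(y)=\lambda x(\lambda y)$.

\begin{proposition}\label{prop:diff}
Fix a smooth $x$ and $Q\in\CQ$.
\begin{enumerate}
\item[(i)] Let $R(X)=q'+c'X$, and set
\[
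\Theta=c'\,\CP\star\Psi\;,\qquad\Theta^{(2)}=\CP\star(c'\Psi^{(2)}+\Psi\partial\Theta+\Theta\partial\Psi)\;,
\]
where the products are the limits of their mollified versions. Then
\[
|X^{Q+R,x}_t-X^{Q,x}_t-tR(x)-\Theta_t-\Theta^{(2)}_t|_\infty\preceq t^{5/4}\;.
\]
\item[(ii)] If $\lambda\asymp t^{-2/5}$, then $|X^{Q,x_\lambda}_t-X^{0,x_\lambda}_t-tQ_2(x_\lambda)|_\infty\preceq t^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $\lambda=1$ and $\bTheta=\CP(c'\bPsi)$. By \eqref{eq:Z}, $\|\CZ\|\preceq t^{3/4}$ and $\|\CZ-\bTheta\|\preceq t$. We insert these bounds in
\[
\CZ=\CP\big(F(\CX+\CZ)-F(\CX)+R(\CX+\CZ)\big)\;.
\]
The following terms in the argument of $\CP$ have size $\preceq t^{1/4}$:
\begin{itemize}
\item the terms of type $X\partial X$ that pair $\bPsi$ with $\CZ-\bTheta$, or pair $\CZ$ with $\CY$ or $\CZ$;
\item the increments of the cubic and lower order parts of $F$;
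\item the term $c'(\CZ+\CY-Px-\bPsi^{(2)})$, by \eqref{eq:Yexp}.
\end{itemize}
Hence, up to a function-like error of size $\preceq t^{5/4}$,
\[
\CZ=\CP R(Px)+\bTheta+\CP(c'\bPsi^{(2)}+\bPsi\partial\bTheta+\bTheta\partial\bPsi)\;.
\]
The first term reconstructs to $tR(P_tx)=tR(x)+O(t^2)$. In the last two products, the only trees of negative degree with two noises are $\CI(\Xi)\,\partial\CI\CI(\Xi)$ and $\partial\CI(\Xi)\,\CI\CI(\Xi)$. They are odd under $y\mapsto-y$, so these products are not renormalised.

(ii) Let $\CX$ be the solution for $Q=0$. By \eqref{eq:Yexp}, $\|\CX-Px_\lambda\|\preceq t^{-1/4}$. Therefore $\|Q(\CX)-Q(Px_\lambda)\|\preceq t^{-3/4}$, while $\|Q(Px_\lambda)\|\preceq\lambda^2\asymp t^{-4/5}$. By \eqref{eq:Z},
\[
\|\CZ-\CP Q(Px_\lambda)\|\preceq t^{1/4}+t^{3/10}\;.
\]
Finally, $(\CP\star Q(Px_\lambda))_t=tQ_2(x_\lambda)+O(t\lambda+t^2\lambda^4)$, and this error is $O(t^{2/5})$.
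\end{proof}

\section{Differentiability of the heat flow}\label{sec:flow}

In this section $\CF$ is the flow of any equation $LX=X\partial X+X^3$, on $\T^3$ or on $\R^3$. Fix $s>0$, $\alpha=\frac3{10}$ and $\beta=\frac3{20}$. For $a>0$, let $[Y]_a=\sup_{u\le1}u^a|P_uY|_\infty$, which is a norm on $\CC^{-2a}$. For $a\geq0$, let $\CB_a$ be the Banach space with norm
\[
|U|_{\CB_a}=\sup_{0<u\le s}u^a\big(|U_u|_\infty+u^{1/2}|\nabla U_u|_\infty\big)\;.
\]
Then $|PY|_{\CB_a}\lesssim[Y]_a$.

Since $\alpha+\beta<\frac12$, heat kernel bounds show that $(U,U')\mapsto\CP\star(U\partial U')$ is bounded from $\CB_\alpha\times\CB_\beta$, and from $\CB_\beta\times\CB_\alpha$, into $\CB_0$. Since $3\alpha<1$, the cubic term is likewise bounded from $\CB_\alpha^3$ into $\CB_0$. Define $\CN(Y,Y')=\CP\star(PY\,\partial PY')$ whenever this integral converges as an improper integral of distributions. Then
\begin{equation}\label{eq:bilinear}
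|\CN(Y,Y')|_{\CB_\beta}+|\CN(Y',Y)|_{\CB_\beta}\lesssim[Y]_\alpha[Y']_\beta\;.
\end{equation}
The flow is $\CF Y=PY+U$, where
\begin{equation}\label{eq:U}
U=n+\CP\star\big(PY\partial U+U\partial PY+U\partial U+(PY+U)^3\big)\;,\qquad n=\CN(Y,Y)\;.
\end{equation}
This is also the equation that defines the flow on $\CS$ \cite[Prop.~2.9]{CCHS}. By local uniqueness, the solution found below agrees with that flow for the fields in $\CS\cap\CC^{-1/2-\kappa}$ to which we apply it.

\begin{lemma}\label{lem:flow}
Let $x,w$ be smooth and periodic, and suppose that the flow from $x$ exists on $[0,s]$. Let $0<\tau\le\delta$ with $\delta$ sufficiently small, and let
\[
Y=x+\psi+r\;,\qquad Y'=Y+\tau(w+\psi'+r')\;.
\]
Assume that $[\psi]_\alpha,[\psi']_\alpha,[r]_\beta,[r']_\beta\le\delta$, and that $|\CN(\psi_1,\psi_2)|_{\CB_\beta}\le\delta$ for $\psi_1,\psi_2\in\{\psi,\psi'\}$. Then the flows from $Y$ and $Y'$ exist on $(0,s]$, and
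\[
|\CF Y-\CF x|_{\CB_\alpha}\lesssim\delta\;,\qquad|\CF Y'-\CF Y-\tau D\CF(x)[w]|_{\CB_\alpha}\lesssim\tau\delta\;.
\]
\end{lemma}

\begin{proof}
Regard $(Y,n)\in\CC^{-2\alpha}\times\CB_\beta$ as independent variables. The right-hand side of \eqref{eq:U} is a continuous polynomial in $(Y,n,U)$ with values in $\CB_\beta$. At $\mathbf x=(x,\CN(x,x))$ and $U=\CF x-Px$, its derivative in $U$ has the form $\mathcal VU=\CP\star(aU+a'\partial U)$ with bounded $a,a'$. If $\varrho(u)=|U_u|_\infty+u^{1/2}|\nabla U_u|_\infty$, then the same quantity for $\mathcal VU$ is at most a multiple of
\[
\int_0^uu^{1/2}(u-u')^{-1/2}(u')^{-1/2}\varrho(u')\,\mrd u'\;.
\]
Insert the factor $e^{-Ku}$ in the norm of $\CB_\beta$ and use $e^{-K(u-u')}\le(K(u-u'))^{-1/4}$. In this equivalent norm, $\mathcal V$ has norm $O(K^{-1/4})$, so $1-\mathcal V$ is invertible. By the implicit function theorem, $\CF Y\in\CB_\alpha$ is a smooth function of $\mathbf Y=(Y,\CN(Y,Y))$ near $\mathbf x$.

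Now expand $\CN$ bilinearly. Terms with both arguments in $\{\psi,\psi'\}$ are bounded by assumption, and all others by \eqref{eq:bilinear}. This gives
\[
\mathbf Y=\mathbf x+O(\delta)\;,\qquad\mathbf Y'-\mathbf Y=\tau\big(w,\CN(x,w)+\CN(w,x)\big)+O(\tau\delta)\;.
\]
The vector multiplying $\tau$ is the derivative of $\mathbf x$ in the direction $w$. Taylor's formula concludes the proof.
\end{proof}

\section{Stochastic estimates}\label{sec:quad}

We keep the notation of Section~\ref{sec:flow} and of Proposition~\ref{prop:diff}.

\begin{lemma}\label{lem:chaos}
For $\psi_1,\psi_2\in\{\Psi_t,t^{-1}\Theta_t\}$,
\[
[\psi_1]_\alpha+|\CN(\psi_1,\psi_2)|_{\CB_\beta}+[\Psi^{(2)}_t]_\beta+[t^{-1}\Theta^{(2)}_t]_\beta\preceq t^{1/40}\;.
\]
\end{lemma}

\begin{proof}
Continue $\Psi$ and $t^{-1}\Theta$ beyond time $t$ by the heat semigroup. Both then have the form
\[
\psi(u)=\int_0^{u\wedge t}m(u,r)P_{u-r}\,\xi(\mrd r)
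\]
with a bounded deterministic matrix $m$, namely $m=1$ or $m=c'(u\wedge t-r)/t$. Set $\theta=\frac1{20}$ and $\langle p\rangle=1+|p|$. We have $t\wedge\langle p\rangle^{-2}\le t^\theta\langle p\rangle^{2\theta-2}$. For $u\le u'$, the covariance of the Fourier mode $p\in2\pi\mathbf Z^3$ at times $u,u'$ is therefore at most a multiple of
\begin{equation}\label{eq:covar}
t^\theta\langle p\rangle^{2\theta-2}e^{-|p|^2(u'-u+2(u-t)_+)}\;.
\end{equation}
Summing over $p$, we get for $j\le2$ and $0<v\le s\vee1$
\begin{equation}\label{eq:chaos1}
\E|\nabla^jP_v\psi(t,y)|^2\lesssim t^\theta v^{-1/2-\theta-j}\;.
\end{equation}

For two such processes and a bounded function $m_0$, put
\[
I_v=\int_0^{t+v}m_0(u)P_{t+v-u}\big(\psi(u)\otimes\nabla\psi'(u)\big)\,\mrd u\;.
\]
Each of $P_v\Psi^{(2)}_t$, $t^{-1}P_v\Theta^{(2)}_t$ and $\CN(\psi_1,\psi_2)_v$ is a linear combination of components of such expressions. The relevant weights $m_0$ are $\mathbf 1_{u\le t}$, $(1-u/t)_+$ and $\mathbf 1_{u>t}$. The approximations to $I_v$ have mean zero by the symmetry $y\mapsto-y$. Thus $I_v$ is a double Wiener integral, whose kernel is the pointwise limit of the approximating kernels.

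Let $p+q=k$ and $D=|p|^2+|q|^2\ge|k|^2/2$. Since $(t+v-u)+(u-t)_+\ge v$, we have for $u\le u'\le t+v$
\[
|k|^2(2t+2v-u-u')+D\big(u'-u+2(u-t)_+\big)\ge D(u'-u)+\tfrac12|k|^2(t+v-u)+\tfrac12|k|^2v\;.
\]
Use \eqref{eq:covar} and integrate in $u'$ and then in $u$. The first integral gives $D^{-1}$, which absorbs the factor $|q|^2$ from the gradient. The second gives $\langle k\rangle^{-2}$. As $\theta<\frac14$,
\[
\E|\hat I_v(k)|^2\lesssim t^{2\theta}\langle k\rangle^{-2}e^{-|k|^2v/2}\sum_{p+q=k}\langle p\rangle^{2\theta-2}\langle q\rangle^{2\theta-2}\lesssim t^{2\theta}\langle k\rangle^{4\theta-3}e^{-|k|^2v/2}\;.
\]
By stationarity in space,
\begin{equation}\label{eq:chaos2}
\E|\nabla^jI_v(y)|^2\lesssim t^{2\theta}v^{-2\theta-j}\;.
\end{equation}

Hypercontractivity extends \eqref{eq:chaos1} and \eqref{eq:chaos2} to all moments. We pass to supremum norms by the inequality $|f|_\infty\lesssim v^{-3/(2n)}(|f|_{L^n}+v^{1/2}|\nabla f|_{L^n})$ with $n$ large. Since $\frac14+\frac\theta2<\alpha$ and $\theta<\beta$, we can sum over dyadic $v$. This proves the claim with all suprema restricted to dyadic $v$.

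For the norms $[\,\cdot\,]_a$ this suffices, because $|P_vY|_\infty$ is non-increasing. For $\CN=\CN(\psi_1,\psi_2)$ and $v\in[v_0,2v_0]$, heat kernel bounds give
\[
|\nabla^j(\CN_v-P_{v-v_0}\CN_{v_0})|_\infty\lesssim v^{1/2-2\alpha-j/2}[\psi_1]_\alpha[\psi_2]_\alpha\;,\qquad j=0,1\;.
\]
Since $\frac12-2\alpha\ge-\beta$, the proof is complete.
\end{proof}

\section{Covariant perturbations}\label{sec:cov}

Throughout this section $Q$ is classically covariant.

\subsection{The gauge transformation}

Let $\eps>0$ and let $g$ solve \eqref{eq:g}. The form $h=g^{-1}\mrd g$ is flat, and differentiating \eqref{eq:g} gives
\begin{align}
Lh_i&=H_i(X,h):=[h_j,\partial_jh_i]+[h_i,[A_j,h_j]]+[\partial_iA_j,h_j]+[A_j,\partial_ih_j]\;,\label{eq:h}\\
Lg&=gV\;,\qquad V:=[A_j,h_j]-h_jh_j\;.\label{eq:glin}
\end{align}
For an $E$-valued field $Z$ it follows that
\begin{equation}\label{eq:conj}
g^{-1}L(gZ)=LZ-\Gamma(X,h,Z)\;,\qquad\Gamma(X,h,Z):=2h_j\partial_jZ+h_j(h_jZ)-[A_j,h_j]Z\;.
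\end{equation}

For $M\ge1$ let $\CP_M$ denote integration against $e^{-Mt}P_t$. Let $S_MX$ be the solution of $(L+M)Z=MX$ with $Z(0)=X(0)$. By scaling, the $k$-th derivative of the kernel at a space-time point $\mathsf z$ is $O(|\mathsf z|_{\mathfrak s}^{-3-|k|_{\mathfrak s}}(1+M|\mathsf z|_{\mathfrak s}^2)^{-p})$ for every $p$. Hence
\begin{equation}\label{eq:kernel}
e^{-Mt}P_t\ \text{is regularising of order $2-\delta$ with norm $O(M^{-\delta/2})$, for $0\le\delta<2$.}
\end{equation}
The smooth remainder left by its truncation is $O(M^{-1})$. We build the models with the normalised kernel $M^{\kappa/2}e^{-Mt}P_t$. By (R1) they are bounded in $L^p$ uniformly in $M$. The abstract operator $\CP_M$ then carries a factor $M^{-\kappa/2}$.

Consider the auxiliary system, of the form \eqref{eq:system},
\begin{equation}\label{eq:aux}
LX=(N+\check C)(X)+\xi\;,\qquad Lh=H(X,h)\;,\qquad(L+M)w=(N+\check C)(X)+\xi\;,
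\end{equation}
with $w(0)=0$. Here and below, $\CP_M$ acts on $\Xi$ and $\bPsi\partial\bPsi$ with the same prescribed reconstructions as $\CP$. By Lemma~\ref{lem:counter}, $V$ has no counterterm. The counterterms of $H(X,h)$ and $\Gamma(X,h,X-w)$ have the form $C_H^\eps h$ and $C_\Gamma^{\eps,M}h$.

\begin{lemma}\label{lem:const}
The matrices $C_H^\eps$ and $C_\Gamma^{\eps,M}$ converge as $\eps\downarrow0$. The limit of the latter satisfies $|C_\Gamma^M|\lesssim M^{11/20}$.
\end{lemma}

\begin{proof}
Consider the BPHZ solution of \eqref{eq:aux} with $X(0)=0$ and with $h(0)$ constant, ranging over a basis of $\mfg^3$. The first and third equations have the same counterterm, so $X-w=S_MX$.

Choose a small $t_0$, independent of $M$, and a test function $\varphi\ge0$ of integral one supported in $(0,t_0)\times\T^3$. With probability at least $\frac12$, the limiting model and solutions are bounded up to time $t_0$ by a constant independent of $M$, and the vectors $\langle h,\varphi\rangle$ are close to the chosen basis. We work on this event.

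The terms of $H$ that are quadratic in $h$ have no counterterm. Hence, for $\eps>0$,
\begin{align*}
(C_H^\eps\langle h,\varphi\rangle)_i&=\big\langle\CR([\partial_i\CA_j,\CH_j]+[\CA_j,\partial_i\CH_j])-\partial_i\CR[\CA_j,\CH_j],\varphi\big\rangle\;,\\
C_\Gamma^{\eps,M}\langle h,\varphi\rangle&=\big\langle\CR\,\Gamma(\CX,\CH,\CX-\CW)-\Gamma(X,h,S_MX),\varphi\big\rangle\;.
\end{align*}
All the reconstructions converge as $\eps\downarrow0$, and their limits are bounded uniformly in $M$.

Near the support of $\varphi$, the field $h$ converges in $\CC_{\mathfrak s}^{1/2-O(\kappa)}$ and $[A_j,h_j]$ converges in $\CC_{\mathfrak s}^{-1/2-O(\kappa)}$. By \eqref{eq:kernel} with $\delta=\frac9{10}$, the field $S_MX$ converges in $\CC_{\mathfrak s}^{3/5-O(\kappa)}$, with norm $O(M^{11/20})$. The products in $\Gamma(X,h,S_MX)$ are therefore Young products. They converge and are $O(M^{11/20})$. Since the matrices are deterministic, both claims follow.
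\end{proof}

We lift \eqref{eq:h} with the nonlinearity $H^\eps=H-C_H^\eps h$. The added term has weight one, so it changes no counterterm, and the renormalised equation is exactly \eqref{eq:h}. It follows that $(X,h)$ converges for every $Q$, and that $\mathbf 1_{t>0}V$ converges in $\CC_{\mathfrak s}^{-1/2-O(\kappa)}$.

Equation \eqref{eq:glin} is then a linear Young equation. So $g$ converges in $\CC_{\mathfrak s}^{3/2-O(\kappa)}$ and lives as long as $(X,h)$. This defines $\Sigma^Q$. Lemma~\ref{lem:exist}, applied to $(X,h)$, shows that
\begin{equation}\label{eq:life}
\mathbf P[\Sigma^Q(x,g_0;\xi)\text{ blows up before time }t]=O(t^p)\quad\text{if }|x|_\infty+|\mrd g_0|_\infty\lesssim t^{-2/5}\;.
\end{equation}

\subsection{Smoothing the drift in two gauges}

Define
\[
b_1(X,g)=Q(S_MX)\;,\qquad b_2(X,g)=g^{-1}Q(S_M(g\act X))\;.
\]
They satisfy
\begin{equation}\label{eq:b12}
g\,b_1(X,g)=b_2(\iota(X,g))\;.
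\end{equation}
For fixed $M$, the operator $S_M$ gains almost two derivatives. So $b_1,b_2$ are non-anticipative and locally Lipschitz from $\CC([0,T],\CC^{-3/5}\times\CC^1)$ to $L^\infty$, for given smooth initial values. In particular, the system with $Q=0$ and forcing $b_i(X,g)+\nu$ has at most one solution.

\begin{lemma}\label{lem:PV}
There are a $G$-invariant vector $\nu^M\in E$ and adapted solutions $\Sigma_i^M(z;\xi)$, $i=1,2$, of the system with $Q=0$ and forcing $b_i+\nu^M$, such that $\Sigma^M_i(z;\xi)\to\Sigma^Q(z;\xi)$ as $M\to\infty$. The vector $\nu^M$ depends neither on $i$ nor on $z$.
\end{lemma}

\begin{proof}
\emph{Step 1: a local system.} Let $\eps>0$. Put $\hat g=1$ if $i=1$ and $\hat g=g$ if $i=2$. In both cases $\hat g$ solves \eqref{eq:g}. Define
\[
\hat h=\hat g^{-1}\mrd\hat g\;,\qquad Z=\hat g^{-1}S_M(\hat g\act X)\;,\qquad w=X-\hat h-Z\;.
\]
Then $\hat g\act X=\hat g(X-\hat h)$ and $\hat gZ=\hat g\act(X-w)$. Classical covariance gives $b_i=Q(X-w)$. By \eqref{eq:conj}, $(L+M)Z=M(X-\hat h)+\Gamma(X,\hat h,Z)$. We are thus led to the system
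\begin{equation}\label{eq:big}
\begin{aligned}
LX&=N(X)+C^\eps X+Q(X-w)+\nu^{\eps,M}+\xi^\eps\;,\\
Lh&=H(X,h)\;,\qquad L\hat h=H(X,\hat h)\;,\\
(L+M)w&=LX-L\hat h-\Gamma(X,\hat h,X-\hat h-w)\;,\qquad w(0)=0\;.
\end{aligned}
\end{equation}
In the last line, $LX$ and $L\hat h$ stand for the right-hand sides above them. The cases $i=1,2$ differ only in the initial value of $\hat h$.

We lift the first three equations with the nonlinearities $F=(N+\check C)(X)+Q(X-w)$ and $H^\eps$. By Lemma~\ref{lem:counter}(i), the counterterm of $F$ is the BPHZ mass plus a constant, which we take as $\nu^{\eps,M}$. This constant is $G$-invariant because the system is equivariant. We lift the last equation as
\begin{equation}\label{eq:W}
\CW=\CP_M\big(\Xi+F-H^\eps(\CX,\hat\CH)-\Gamma(\CX,\hat\CH,\CX-\hat\CH-\CW)\big)+C_\Gamma^{\eps,M}\,\CP_M\star\hat h\;,
\end{equation}
where the last term is lifted to the Taylor polynomials. By Lemma~\ref{lem:counter}(ii), the counterterm of $\Gamma$ in this system is $C^{\eps,M}_\Gamma\hat h$, as it is in \eqref{eq:aux}. The last term of \eqref{eq:W} cancels it. By (R2), the reconstruction solves \eqref{eq:big}.

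\emph{Step 2: the limits in $\eps$ and $M$.} We solve for $\CW$ in $\cD^{23/20,-1/2-O(\kappa)}$. Since $\hat\CH$ is function-like, both $Q(\CX-\CW)$ and the lift of $\Gamma$ then lie in $\cD^{3/20,-3/2-O(\kappa)}$.

Apart from $\mathbf 1$, all symbols in $\hat\CH$ have degree at least $\frac12-O(\kappa)$. Hence $\hat h\mathbf 1\in\cD^{9/20,-3\kappa}$. By \eqref{eq:kernel} with $\delta=\frac{13}{10}$, the Taylor lift of $\CP_M\star\hat h$ lies in $\cD^{23/20,-3\kappa}$, with norm $O(M^{-13/20})$ times that of $\hat\CH$. The fixed point problem is therefore well posed. By (R1) and Lemma~\ref{lem:const}, its solution converges as $\eps\downarrow0$. Together with \eqref{eq:glin}, this defines $\Sigma_i^M$.

In the limit, the right-hand side of \eqref{eq:W} and its Lipschitz constant are $O(M^{-\kappa/2}+M^{11/20-13/20})$. This holds on bounded sets of models and solutions, over any bounded time interval. The other equations are those of $\Sigma^Q$ with the extra forcing $Q(\CX-\CW)-Q(\CX)$.

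Fix a compact subinterval of the lifetime of $\Sigma^Q$. On it, the solution of these other equations is a Lipschitz function of $\CW$ near $\CW=0$. Substituting it in \eqref{eq:W} gives a contraction for large $M$, whose fixed point tends to zero. The norms of the models are tight in $M$, and their restriction to trees without the kernel of $L+M$ does not depend on $M$. Hence $\Sigma_i^M\to\Sigma^Q$.

\emph{Step 3: the constant.} Fix $M$. We claim that $\nu^{\eps,M}$ is bounded as $\eps\downarrow0$. If not, then $t_\eps=|\nu^{\eps,M}|^{-1}\to0$ along a sequence. Take $i=1$. By Step 2, $X^\eps$ converges near $t=0$. So $b_1$ stays bounded in probability, and $X^\eps(t_\eps)\to x$ as a distribution.

On the other hand, $X^\eps$ is also the reconstruction of the solution of \eqref{eq:fix} for $Q=0$, with $Px$ replaced by $Px+\CP\star(b_1+\nu^{\eps,M})$. This term has size $O(1)$ on $(0,t_\eps]$. The proof of \eqref{eq:Yexp} with $\lambda=1$ therefore gives
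\[
X^\eps(t_\eps)=x+t_\eps\nu^{\eps,M}+o(1)
\]
in probability. This is a contradiction, since $|t_\eps\nu^{\eps,M}|=1$.

Let $\nu^M$ be a limit point of $\nu^{\eps,M}$. Passing to the limit in the fixed point problem for $Q=0$ shows that $\Sigma^M_i$ solves it with forcing $b_i+\nu^M$.
\end{proof}

\subsection{Change of measure}

We use the following fact twice. Let $\xi_n\to\xi_\infty$ in probability, where all of these are white noises. Let $T_n,T$ be measurable maps with $T_n(\xi)\to T(\xi)$ in probability. Then
\begin{equation}\label{eq:Lusin}
T_n(\xi_n)\to T(\xi_\infty)\quad\text{in probability.}
\end{equation}
Indeed, $T_n(\xi_n)$ is close to $T(\xi_n)$ because $\xi_n$ has the law of $\xi$, and $T(\xi_n)$ is close to $T(\xi_\infty)$ by Lusin's theorem. We apply this to the value of a solution at a fixed time, on the event that the limiting solution is alive at that time.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
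First let $Q=0$, and let $\tau$ be a stopping time smaller than the lifetime of $(X,g)$. In the notation of Theorem~\ref{thm:CCHS}, let $\xi_\eps$ be $(\bar g^\eps)^{-1}\xi$ on $[0,\tau]$ and $\xi$ elsewhere. These white noises converge in probability to the one that equals $g\xi$ on $[0,\tau]$. Up to time $\tau$, the pair $(\bar X^\eps,\bar g^\eps)$ is the solution of \eqref{eq:SPDE}--\eqref{eq:g} from $\iota z$ driven by $\xi_\eps$. Theorem~\ref{thm:CCHS} and \eqref{eq:Lusin} thus give \eqref{eq:pathwise} for $Q=0$.

Next, let $b$ be a bounded adapted function, supported in a bounded interval of positive times. By Girsanov's theorem, $\xi+b$ is a white noise under an equivalent measure, so $\Sigma^0(z;\xi+b)$ is defined. It solves the system for the model of $\xi$ with forcing $b$. Indeed, the corresponding statement for $\eps>0$ is immediate, and $\CP\star(\chi^\eps*b)\to\CP\star b$ in $\CC^\gamma_{\mathfrak s}$. It\^o integrals are unaffected by an equivalent change of measure, so
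\begin{equation}\label{eq:Girsanov}
\iota\,\Sigma^0(z;\xi+b)=\Sigma^0(\iota z;g\xi+gb)\;,
\end{equation}
where $g$ is the second component of $\Sigma^0(z;\xi+b)$.

Now let $(X^M,g^M)=\Sigma_1^M(z;\xi)$. Take $b=b_1(X^M,g^M)+\nu^M$, stopped before blow-up and before it exceeds a given level. Up to that time, $(X^M,g^M)=\Sigma^0(z;\xi+b)$. By \eqref{eq:Girsanov}, the pair $\iota(X^M,g^M)$ solves the system for the model of $g^M\xi$ with forcing $g^Mb$. By \eqref{eq:b12} and the invariance of $\nu^M$, this forcing equals $b_2(\iota(X^M,g^M))+\nu^M$. Uniqueness gives
\[
\iota\,\Sigma_1^M(z;\xi)=\Sigma_2^M(\iota z;g^M\xi)
\]
while both sides are alive.

Stop before the lifetime of $\Sigma^Q(z;\xi)$ and let $M\to\infty$. Lemma~\ref{lem:PV} and \eqref{eq:Lusin} yield \eqref{eq:pathwise}. The last assertion of the theorem follows from \eqref{eq:life}, applied to $z$ and to $\iota z$.
\end{proof}

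\begin{lemma}\label{lem:rotation}
For $v\in\mfg$, the process $(e^{tv}X_t^{Q,x})_{t\ge0}$ has the law of $X^{Q+v,x}$.
\end{lemma}

\begin{proof}
All deterministic terms of \eqref{eq:SPDE} are equivariant. Hence $e^{tv}X^\eps$ solves \eqref{eq:SPDE} for $Q+v$, with the noise
\[
e^{tv}\xi^\eps=\chi^\eps*\tilde\xi+\xi'_\eps\;,\qquad\tilde\xi=e^{tv}\xi\;,\qquad\xi'_\eps=\big((e^{tv}-1)\chi^\eps\big)*\tilde\xi\;.
\]
Here $\tilde\xi$ is a white noise, and $e^{tv}-1=O(\eps^2)$ on the support of $\chi^\eps$. So $\xi'_\eps$ tends to zero as a Gaussian noise of degree $-\frac12-\kappa$.

Give it its own symbol. In the proof of Lemma~\ref{lem:counter} it counts as $\varkappa^2$ times a noise, so it creates no counterterm. By (R1), the solution converges to $X^{Q+v,x}$ driven by $\tilde\xi$.
\end{proof}

\section{Expectation of observables}\label{sec:exp}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
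We apply Lemma~\ref{lem:flow} with
\[
Y=X^{Q,x}_t\;,\quad Y'=X_t^{Q+R,x}\;,\quad\psi=\Psi_t\;,\quad\psi'=t^{-1}\Theta_t\;,\quad w=R(x)\;,\quad\tau=t\;,\quad\delta=t^{1/50}\;.
\]
By \eqref{eq:Yexp} and Proposition~\ref{prop:diff}(i),
\[
|r-\Psi_t^{(2)}|_\infty+|r'-t^{-1}\Theta_t^{(2)}|_\infty\preceq t^{1/4}\;.
\]
By Lemma~\ref{lem:chaos}, the hypotheses of Lemma~\ref{lem:flow} hold outside an event of probability $O(t^p)$. Where they hold, Taylor's formula for $f$ gives
\[
\CO(Y')-\CO(Y)=t\,D\CO(x)[R(x)]+O(t\delta)\;.
\]
Since $\CO$ is bounded, \eqref{eq:first} follows.

The first two derivatives of $W_\ell$ are bounded with respect to the supremum norm. Using Lemma~\ref{lem:flow} on $(0,1]$, the error for the Wilson loop at flow time $s\in[t^{1/30},1]$ is therefore $O(s^{-\alpha}t\delta)=O(t^{1.01})$.

Now let $Q$ be classically covariant. We have just seen that the flows from $X_t^{Q,x}$ and $X_t^{Q,g\act x}$ exist up to time $s$ with probability $1-O(t^p)$. Theorem~\ref{thm:exist} then gives
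\[
\E\CO(X_t^{Q,g\act x})-\E\CO(X^{Q,x}_t)=O(t^p)\;.
\]
Gauge invariance gives $D\CO(g\act x)[gw]=D\CO(x)[w]$. Subtracting \eqref{eq:first} at $x$ from \eqref{eq:first} at $g\act x$ proves \eqref{eq:defect}.
\end{proof}

To detect $Q_2$ we zoom in. Call $f$ \emph{local} if it is a smooth compactly supported function of $|\Phi(0)|^2$, or of $|(F_A)_{ij}(0)|^2$ for some $i,j$. Write $Y^{(\lambda)}(y)=\lambda^{-1}Y(y/\lambda)$, which is a field on $\R^3$.

Let $\CO=f\circ\CF_s$ with $f$ local, and set $\CO_\lambda(Y)=\CO(Y^{(\lambda)})$. Since $N$ has weight three, $\CO_\lambda(Y)=f((\CF_{s/\lambda^2}Y)^{(\lambda)})$. Thus $\CO_\lambda$ is an observable on $\T^3$.

\begin{proposition}\label{prop:zoom}
Let $Q\in\CQ$, and let $\CO$ as above be regular at a smooth field $x$. For $\lambda\in\mathbf N$ with $\lambda\asymp t^{-2/5}$,
\[
\E\CO_\lambda(X_t^{Q,x_\lambda})-\E\CO_\lambda(X_t^{0,x_\lambda})=t\lambda\big(D\CO(x)[Q_2(x)]+O(t^{1/50})\big)\;.
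\]
The flows involved blow up with probability $O(t^p)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:flow} on $\R^3$ to $Y=(X_t^{0,x_\lambda})^{(\lambda)}$ and $Y'=(X_t^{Q,x_\lambda})^{(\lambda)}$, with
\[
\psi=(\Psi_t)^{(\lambda)}\;,\quad\psi'=0\;,\quad w=Q_2(x)\;,\quad\tau=t\lambda\;,\quad\delta=t^{1/50}\;.
\]
The map $\CN$ commutes with parabolic rescaling. Rescaling multiplies $[\,\cdot\,]_a$ and $|\cdot|_{\CB_a}$ by at most $\lambda^{2a-1}\le1$. The bounds of Lemma~\ref{lem:chaos} therefore persist. By \eqref{eq:Yexp} and Proposition~\ref{prop:diff}(ii),
\[
|r-(\Psi^{(2)}_t)^{(\lambda)}|_\infty\preceq t^{1/4}+t\lambda^2\lesssim t^{1/5}\;,\qquad|r'|_\infty\preceq t^{1/4}(t\lambda^2)^{-1}\lesssim t^{1/20}\;.
\]
We conclude as in the previous proof.
\end{proof}

\begin{remark}\label{rem:CS}
Let $A$ take values in a line of $\mfg$. The derivative of $|(F_A)_{12}(0)|^2$ in the direction $*F_A$ is $2\langle(\mrd A)_{12},(\mrd{*\mrd A})_{12}\rangle(0)$, which is non-zero for suitable $A$. Taking $s$ small, Proposition~\ref{prop:zoom} shows that distinct Chern--Simons couplings give distinct processes on orbits.
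\end{remark}

\section{Finishing the classification}\label{sec:finish}

Two algebraic lemmas remain. The first concerns the affine part of $Q$.

\begin{lemma}\label{lem:affine}
Let $R(x)=q+cx$ be an affine map of $E$ such that $D\varphi(x)[R(x)]=0$ for every $G$-invariant polynomial $\varphi$ on $E$. Then $R(x)=vx$ for some $v\in\mfg$.
\end{lemma}

\begin{proof}
The choice $\varphi=|x|^2$ shows that $q=0$ and that $c$ is antisymmetric. Invariant polynomials separate the orbits of a compact group, so $e^{\tau c}x\in Gx$ for all $\tau$ and $x$.

Taking $x$ with only one non-zero component shows that $e^{\tau c}$ is block diagonal on $\mfg\oplus\mfg\oplus\mfg\oplus\V$. Taking $x=(a,a,a,0)$ shows that its first three blocks agree. Taking $x=(a,a',[a,a'],0)$ shows that this common block is an automorphism of $\mfg$, and it clearly fixes $\mfz$. Its generator is thus a derivation that vanishes on $\mfz$, and so equals $\ad_v$ for some $v$. After subtracting $v$, we may assume that $c$ vanishes on $\mfg^3$.

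The semisimple algebra $[\mfg,\mfg]$ is generated by two elements $a,a'$ \cite{Kur}. An element of $G$ that fixes both is central. Taking $x=(a,a',0,\phi)$, we see that $e^{\tau c}\phi$ lies in the orbit of $\phi$ under the centre of $G$. Hence $c\phi\in\mfz\phi$ for every $\phi\in\V$.

Decompose $\V$ into irreducible $\mfz$-modules, which are lines and planes. Each is preserved by $c$. Choose $\phi$ with a non-zero component in each, and $v'\in\mfz$ with $c\phi=v'\phi$. On each line or plane, $c-v'$ is antisymmetric and has a non-trivial kernel, so it vanishes.
\end{proof}

The second lemma concerns $Q_2$. For a smooth $\mfg$-valued function $\theta$, put
\[
\delta_\theta Q_2(x)=\partial_\tau|_{\tau=0}\;e^{-\tau\theta}Q_2(e^{\tau\theta}\act x)\;.
\]

\begin{lemma}\label{lem:Q2}
Let $Q_2$ be symmetric. If $Df(x)[\delta_\theta Q_2(x)]=0$ for all smooth $x,\theta$ and all local $f$, then $Q_2$ is classically covariant.
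\end{lemma}

\begin{proof}
Since $Q_2$ commutes with $G$,
\[
\delta_\theta Q_2(x)=T_j(\partial_j\theta)x-J^j\partial_j\mrd\theta\;,\qquad T_j(\zeta)x:=J^j(\zeta x)-2B(\zeta\,\mrd y_j,x)\;.
\]
The germs of $x$ and $\theta$ at the origin are arbitrary. Take $\theta=y_j\zeta$ near $0$, so that $\delta_\theta Q_2(x)=Tx$ with $T=T_j(\zeta)$.

Let $e\in E$. Testing with $|\Phi(0)|^2$ at $x=e$ gives $\langle e_\V,(Te)_\V\rangle=0$. Testing with $|(F_A)_{ki}(0)|^2$ at $x=y_ke$, where $k\ne i$, gives $\langle e_i,(Te)_i\rangle=0$ for each $i$. As $e$ is arbitrary, $T$ is block diagonal. It therefore commutes with the action on $E$ of the rotations by $\pi$. By the symmetry of $Q_2$, it also anticommutes with any such rotation that reverses $y_j$. Hence $T=0$.

It follows that $\delta_\theta Q_2(x)=-w$, where $w=J^j\partial_j\mrd\theta$ does not depend on $x$. The same tests give $w_\V=0$ and $\mrd w=0$ for all $\theta$. By symmetry,
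\[
w_1=\mu_1\partial_2\partial_3\theta\;,\qquad w_2=\mu_2\partial_1\partial_3\theta\;,\qquad w_3=\mu_3\partial_1\partial_2\theta
\]
for some $\mu_i\in L(\mfg)$. Then $0=(\mrd w)_{12}=\mu_2\partial_1^2\partial_3\theta-\mu_1\partial_2^2\partial_3\theta$ gives $\mu_1=\mu_2=0$, and similarly $\mu_3=0$.

Thus $\delta_\theta Q_2=0$ for all $\theta$. Every gauge transformation is locally a constant times $e^\theta$, so $Q_2$ is classically covariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\varphi$ be an invariant polynomial on $E$, and let $\tilde\varphi$ be its product with a radial cutoff that equals one near $0$ and has small support. Define
\[
f_\varphi(X)=\tilde\varphi\big(\log\hol(A,\ell_1),\log\hol(A,\ell_2),\log\hol(A,\ell_3),\Phi(0)\big)\;,
\]
extended by zero when a holonomy is far from $1$. This function is smooth, bounded and gauge invariant. It equals $\varphi$ on small constant fields. For smooth $x,w$ we also have $D(f\circ\CF_s)(x)[w]\to Df(x)[w]$ as $s\downarrow0$.

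\emph{Proof of (iii).} Let $R=Q'-Q$, which is affine and equivariant. Suppose that the coefficient in \eqref{eq:first} vanishes for all constant $x$ and all observables regular at $x$. Taking $f=f_\varphi$ and $s\downarrow0$ gives $D\varphi(x)[R(x)]=0$ near $0$, and hence on all of $E$. By Lemma~\ref{lem:affine}, $R(x)=vx$. Averaging over $G$, we may take $v\in\mfz$. The identity in law is Lemma~\ref{lem:rotation}.

\emph{Proof of (ii).} Let $R=Q-Q_2$, and apply \eqref{eq:defect} with base perturbation $Q_2$. Suppose that the coefficient vanishes for all constant $x$ and all $g$ and $\CO$. As above,
\begin{equation}\label{eq:null}
Df_\varphi(x)[g^{-1}R(g\act x)-R(x)]=0\;.
\end{equation}
Average \eqref{eq:null} over constant $g\in G$. Lemma~\ref{lem:affine} then gives $R(x)=\bar R(x)+vx$, where $\bar R(x)=\bar q+\bar cx$ is the $G$-average of $R$.

The term $vx$ is tangent to gauge orbits, so \eqref{eq:null} also holds for $\bar R$. Take $g=e^{-y_j\zeta}$ with $e^\zeta=1$. Then
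\[
g^{-1}\bar R(g\act x)-\bar R(x)=\bar c(\zeta\,\mrd y_j)\;.
\]
This is a constant field, and the choice $\varphi=|x|^2$ shows that it vanishes. Such $\zeta$ span $\mfg$, so $\bar c$ vanishes on $\mfg^3$. Hence $Q^\circ=Q_2+\bar R$ is classically covariant and $Q(X)=Q^\circ(X)+vX$, contrary to the assumption.

\emph{Proof of (i).} If $Q(X)=Q^\circ(X)+vX$, then $X^Q$ is gauge covariant by Theorem~\ref{thm:exist} and Lemma~\ref{lem:rotation}.

Conversely, suppose that $X^Q$ is gauge covariant. Then the coefficient in \eqref{eq:defect} must vanish whenever that formula applies. By the proof of (ii), it therefore suffices to show that a symmetric $Q_2$ is classically covariant.

Fix smooth $x,g$, a local $f$, and $s$ so small that $\CO=f\circ\CF_s$ is regular at $x$ and $g\act x$. We have $(g\act x)_\lambda=g(\lambda\,\cdot)\act x_\lambda$. With $t=(K\lambda)^{-5/2}$ and $K$ large, these data lie in the range of Definition~\ref{def:cov}. Hence, for both $X^Q$ and $X^0$, the expectations of $\CO_\lambda$ from $x_\lambda$ and from $(g\act x)_\lambda$ differ by $o(t)$. Letting $\lambda\to\infty$ in Proposition~\ref{prop:zoom} gives
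\[
D\CO(x)[g^{-1}Q_2(g\act x)-Q_2(x)]=0\;.
\]
Let $s\downarrow0$, take $g=e^{\tau\theta}$, and differentiate at $\tau=0$. Lemma~\ref{lem:Q2} now shows that $Q_2$ is classically covariant.
\end{proof}

\end{document}
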